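\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ffin}{\mathcal{F}_{\rm fin}}
\newcommand{\Cp}{\mathcal{C}_+}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\SU}{\mathrm{SU}(2,2)}
\newcommand{\Poi}{\widetilde{\mathcal{P}}_+^{\uparrow}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Massless quantum fields of any helicity\\ from one scalar integral}
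\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq1$ there is a free massless quantum field of helicity
$\pm\frac n2$ which obeys the Wightman axioms and the massless relativistic
wave equation. We give a short proof of this theorem in the form stated by
Lled\'o. Both helicities are placed in the single space $L^2(\C^2)$, and the
field is the second quantisation of one scalar integral with a real
amplitude. Causality then follows, for bosons and fermions together, by
counting the powers of $i$ in a product of two Gamma integrals. No little
group intertwiners, spin sums or properties of the Pauli--Jordan function
are needed. We finish by deriving conformal covariance from the same integral.
\end{abstract}

\section{Introduction}

A massless field of helicity $\pm\frac n2$ has $n+1$ spinor components,
whereas a particle of given momentum and helicity has only one state. To
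construct the field one must therefore map spinor-valued test functions,
which carry the {\em covariant} representation of the Poincar\'e group, to
the one-particle space, which carries the {\em canonical} (Wigner)
representations. This map has to respect the two group actions, annihilate
the range of the wave operator, and lead to the right commutation relations
at space-like distances.

The classical solution is Weinberg's \cite{Weinberg64,Weinberg95}. One
chooses a standard boost for each null momentum and solves an intertwining
equation for the little group. One then shows that the resulting spin sums
are polynomials in the momentum, matches the particle and antiparticle terms,
and appeals to the causal support of the Pauli--Jordan function. See
\cite{Hislop88,Guillot12} for later accounts, and \cite{PY12} for a variant in
which locality comes from analytic continuation in a boost parameter.
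Spinor-helicity notation shortens the treatment of the intertwiners and spin
sums, and this is the shortest earlier route known to us. Lled\'o
\cite{Lledo04} gave a complete operator-theoretic formulation, based on
invariant projections for the little group and on nets of CAR- and
CCR-algebras. His main result, \cite[Theorems~4.3 and 4.8]{Lledo04}, is
written out separately for $n=1$ and $n=2$ and extended to all $n$ in the
accompanying remarks.

Here we prove that result for all $n$ at once. We regard a test function as a
homogeneous polynomial $f(x,\la)$ of degree $n$ in a spinor $\la\in\C^2$, and
a point $x$ of Minkowski space as a Hermitian matrix. The whole construction
is then the formula
\begin{equation}\label{main}
 (\I f)(\la):=\int_{\R^4} e^{-i\la^*x\la}\;2\re f(x,\la)\dd x\,,
 \qquad \I f\in L^2(\C^2)\,.
\end{equation}
Three observations make up the proof.
\begin{itemize}
\item[(i)] $\SL$ acts linearly on $\C^2$ and preserves Lebesgue measure.
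 Covariance is thus a change of variables, and the wave equation is an
 identity for $2\times2$ matrices.
\item[(ii)] The two halves of $2\re f=f+\bar f$ are mapped to orthogonal
 subspaces of the {\em same} $L^2$-space, of helicities $\pm\frac n2$.
 Particles and antiparticles need not be introduced separately and matched.
\item[(iii)] The amplitude in (\ref{main}) is real. As a consequence,
 $\langle\I f,\I k\rangle\in i^n\R$ whenever no light ray joins the supports
 of $f$ and $k$. This gives commutativity for even $n$ and
 anticommutativity for odd $n$.
\end{itemize}
Apart from elementary analysis, the only input is the textbook description of
Fock space recalled in Section~\ref{fields}.

The individual tools are old. Plane waves built from powers of a spinor are
standard in two-spinor calculus \cite{PR84}. The realisation of the helicity
representations on functions on $\C^2$ belongs to the theory of ladder and
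oscillator representations \cite{MT69,KV78}, and Fourier--Laplace integrals
over $\C^2$ are common in twistor theory (see e.g.~\cite{DNOS13}). The work
closest to item (iii) is that of Vasiliev \cite[Section~6]{Vasiliev01}. He
quantises fields on a space of symmetric matrices by integrals over a real
spinor, and analyses microcausality and statistics through the resulting
Gaussian integrals. Our contribution is the use of (\ref{main}), which
reduces the verification of the axioms to the three lemmas of
Section~\ref{embedding}. For the supplement on conformal covariance we use
the reproducing kernel method of \cite{JV77,Lledo01}.

\section{Representations of the Poincar\'e group}\label{reps}

We identify $x\in\R^4$ with the Hermitian matrix
$x_0+\sum_{j=1}^3x_j\sigma_j$, where the $\sigma_j$ are the Pauli matrices.
Then $\det x=x\cdot x$ is the Minkowski square, and
$(A,a)\in\Poi:=\SL\ltimes\R^4$ acts by $x\mapsto\Lambda_Ax+a$, with
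$\Lambda_Ax:=AxA^*$. Scalar products are antilinear in the first argument.
An integer $n\geq1$ is fixed throughout.

For a column vector $\la\in\C^2$ define $p_\la\in\R^4$ by
$p_\la\cdot x=\la^*x\la$. Its energy component is $|\la|^2$. The Pauli
expansion $2\la\la^*=|\la|^2+\sum_j(\la^*\sigma_j\la)\sigma_j$ shows that, as
a matrix,
\begin{equation}\label{p}
 p_\la=|\la|^2-\sum_j(\la^*\sigma_j\la)\sigma_j=2\,(|\la|^2-\la\la^*)\,,
 \qquad\text{so that}\qquad p_\la\,\la=0\,.
\end{equation}
For $\la\neq0$ this is $2|\la|^2$ times the projection onto $\la^\perp$.
Hence $\la\mapsto p_\la$ maps $\C^2\setminus\{0\}$ onto the forward light cone
$\Cp$, and $p_\la$ determines $\la$ up to a phase. By definition
$p_{A^*\la}=\Lambda_A^{-1}p_\la$. The image $\mu$ of Lebesgue measure under
this map is therefore a Lorentz invariant Radon measure on $\Cp$.

\paragraph{Covariant representation:}
Let $\Hh$ be the space of holomorphic homogeneous polynomials of degree $n$
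on $\C^2$. The correspondence
$u\mapsto u^{C_1'\dots C_n'}\la_{C_1'}\cdots\la_{C_n'}$ identifies the
symmetric spinors $\Hh^{(0,\frac n2)}$ with $\Hh$. It turns
$D^{(0,\frac n2)}(A)=\bar A^{\otimes n}$ into the substitution
$\la\mapsto A^*\la$. On the test function space $\Tt:=\mathcal S(\R^4,\Hh)$
the covariant representation thus reads
\[
 (T(A,a)f)(x,\la):=f\big(\Lambda_A^{-1}(x-a),A^*\la\big)\,.
\]

\paragraph{Canonical representations:}
On $L^2(\C^2)$, with Lebesgue measure, put
\begin{equation}\label{V}
 (V(A,a)\chi)(\la):=e^{-i\la^*a\la}\,\chi(A^*\la)\,.
\end{equation}
(The sign of the exponent is the convention of \cite{Lledo04}.) Since
$\det A=1$, this is a unitary representation of $\Poi$. It is strongly
continuous, as one sees on continuous functions of compact support. It leaves
invariant the closed, mutually orthogonal subspaces
\[
 h_m:=\{\chi\in L^2(\C^2)\mid\chi(e^{i\theta}\la)=e^{im\theta}\chi(\la)\}\,,
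 \qquad m\in\Z\,.
\]
The following well-known fact serves only to name the helicities.

\begin{lem}\label{wigner}
The restriction of $V$ to $h_m$ is unitarily equivalent to the massless
Wigner representation of helicity $\frac m2$.
\end{lem}
\begin{proof}
Let $e:=\binom01$, so that $p_e=(1,0,0,1)$, and let $p\mapsto H_p\in\SL$ be a
Borel map with $\Lambda_{H_p}p_e=p$. For $q:=\Lambda_A^{-1}p$ the matrix
$L:=H_p^{-1}AH_q$ fixes $p_e$, so it has the form
$\left(\begin{smallmatrix}z&*\\0&\bar z\end{smallmatrix}\right)$ with $|z|=1$.
By definition, the Wigner representation acts on $L^2(\Cp,\mu)$ by
$(U(A,a)\varphi)(p)=e^{-ip\cdot a}z^m\varphi(q)$. The spinor
$\la(p):=(H_p^*)^{-1}e$ lies over $p$, so $\chi\mapsto\chi(\la(\cdot))$ is a
unitary from $h_m$ onto $L^2(\Cp,\mu)$. It intertwines $V$ and $U$ because
$A^*\la(p)=(H_q^*)^{-1}L^*e=z\,\la(q)$.
\end{proof}

\paragraph{Relativistic wave equation:}
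Let $\partial^{CC'}$ be the entries of the matrix
$\partial_0-\sum_j\sigma_j\partial_j$. The massless equation of helicity
$\frac n2$ is $\partial^{CC'}\phi_{C'C_2'\dots C_n'}=0$. To state it in the
distributional sense, let $\eta=(\eta_1,\eta_2)$ be a pair of Schwartz
functions with values in the holomorphic homogeneous polynomials of degree
$n-1$, i.e.~$\eta\in\mathcal S(\R^4,\Hh^{(\frac12,\frac{n-1}2)})$. Put
\[
 (\Ww\eta)(x,\la):=\sum_{C,C'}\la_{C'}\,\partial^{CC'}\eta_C(x,\la)\,.
\]
This element of $\Tt$ is the symmetrisation of the spinor
$\partial^{CC'}\eta_C{}^{C_2'\dots C_n'}$, and the wave equation means
$\phi(\Ww\eta)=0$ for all $\eta$. The cases $n=1$ and $n=2$ are the Weyl and
the Maxwell equations.

\section{The embedding}\label{embedding}

Our one-particle space is $h:=h_n\oplus h_{-n}\subset L^2(\C^2)$, and the
embedding is the real-linear map $\I$ defined by (\ref{main}). With
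$\hat f(p,\la):=\int e^{-ip\cdot x}f(x,\la)\dd x$ we have $\I=\I_++\I_-$, where
\begin{equation}\label{split}
 (\I_+f)(\la):=\hat f(p_\la,\la)\,,\qquad
 (\I_-f)(\la):=\overline{\hat f(-p_\la,\la)}\,.
\end{equation}

\begin{lem}\label{cont}
$\I$ maps $\Tt$ continuously onto a dense subset of $h$.
\end{lem}
\begin{proof}
We have $|\hat f(\pm p_\la,\la)|\leq N(f)\,|\la|^n(1+|\la|^2)^{-n-2}$, where
$N(f)$ is the supremum of $(1+|p_0|)^{n+2}|\hat f(p,\omega)|$ over $p\in\R^4$
and $|\omega|=1$. This is a Schwartz seminorm, and the bound is square
integrable in $\la$. Hence $\I_\pm\colon\Tt\to h_{\pm n}$ are continuous.

Let $G\in C_0^\infty(\{p_0>0\})$. The choices $\hat f=G(p)\la_1^n$ and
$\hat f=\overline{G(-p)}\la_1^n$ show that the range of $\I$ contains
$G(p_\la)\la_1^n$ and $G(p_\la)\bar\la_1^n$. Suppose that $\chi\in h_n$ is
orthogonal to all functions of the first kind. The product $\bar\chi\la_1^n$
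is phase invariant, so it is a locally $\mu$-integrable function of $p_\la$.
Its integral against every $G$ vanishes, so $\chi=0$. The same argument
applies to $h_{-n}$.
\end{proof}

\begin{lem}\label{cov}
$\I\,T(g)=V(g)\,\I$ for all $g\in\Poi$, and $\I\,\Ww=0$.
\end{lem}
\begin{proof}
For the first equation substitute $x=AyA^*+a$ in (\ref{main}) and use
$\la^*x\la=\la^*a\la+(A^*\la)^*y(A^*\la)$. For the second, the Fourier
transform of $\Ww\eta$ is $i\sum_C(p\,\la)_C\,\hat\eta_C(p,\la)$, with $p$
read as a matrix. By (\ref{p}) it vanishes at $p=\pm p_\la$.
\end{proof}

The next lemma contains causality and the connection between helicity and
statistics.

\begin{lem}\label{causal}
Let $f,k\in\Tt$ satisfy $\det(x-y)\neq0$ for all $x\in\supp f$ and
$y\in\supp k$. Then $\langle\I f,\I k\rangle\in i^n\,\R$.
\end{lem}
\begin{proof}
Cutting off at infinity does not enlarge supports, so by Lemma~\ref{cont} we
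may assume that they are compact. Inserting a factor $e^{-\eps|\la|^2}$ and
applying Fubini's theorem, we get
\[
 \langle\I f,\I k\rangle=\lim_{\eps\downarrow0}\iint w_\eps(x,y)\dd x\dd y\,,
 \qquad
 w_\eps(x,y):=\int_{\C^2}e^{-\eps|\la|^2+i\la^*(x-y)\la}\,r(\la)\dd\la\,,
\]
where $r(\la):=4\re f(x,\la)\,\re k(y,\la)$ is a {\em real} homogeneous
polynomial of degree $2n$ in $\la,\bar\la$.

Fix $(x,y)\in\supp f\times\supp k$. After a unitary change of the variable
$\la$ we have $x-y=\mathrm{diag}(s,t)$, with $s,t$ real and $st\neq0$. Polar
coordinates give
\[
 \int_\C e^{-c|z|^2}z^j\bar z^{j'}\dd z=\delta_{jj'}\,\pi\,j!\;c^{-j-1}\,,
 \qquad\re c>0\,.
\]
So only the monomials $|\la_1|^{2j}|\la_2|^{2l}$ of $r$, with $j+l=n$,
contribute. Their coefficients $r_{jl}$ are real because $r$ is real. Thus
\[
 w_\eps(x,y)=\sum_{j+l=n}\frac{\pi^2\,j!\,l!\;r_{jl}}
 {(\eps-is)^{j+1}(\eps-it)^{l+1}}
 \;\xrightarrow{\ \eps\downarrow0\ }\;
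 i^{\,n+2}\sum_{j+l=n}\frac{\pi^2\,j!\,l!\;r_{jl}}{s^{j+1}\,t^{l+1}}
 \in i^n\,\R\,.
\]
On the compact set $\supp f\times\supp k$ the numbers $r_{jl}$, $s$, $t$ and
$1/(st)$ are bounded, and hence so are $1/s$ and $1/t$. Therefore $w_\eps$ is
bounded uniformly in $\eps$, and dominated convergence completes the proof.
\end{proof}

\section{Massless quantum fields}\label{fields}

Let $\Ff$ be the Fock space over $h$, symmetric if $n$ is even and
antisymmetric if $n$ is odd. Denote by $\Omega$ the vacuum, by $\Ffin$ the
space of finite particle vectors and by $Q(g)$ the second quantisation of
$V(g)$. For $\psi\in h$ let $\Phi(\psi)$ be the closure of
$\frac1{\sqrt2}(a^*(\psi)+a(\psi))$ on $\Ffin$. We use the following standard
facts, valid for any one-particle space
(see \cite[Section~X.7]{RS75} and \cite[Section~5.2.1]{BR97}).
\begin{itemize}
\item[(a)] $\Phi(\psi)$ is self-adjoint and leaves $\Ffin$ invariant. There it
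 depends real-linearly on $\psi$, and
 $\|\Phi(\psi)\Psi\|\leq\sqrt{2(m+1)}\,\|\psi\|\,\|\Psi\|$ if $\Psi$ contains
 at most $m$ particles.
\item[(b)] In the symmetric case
 $[\Phi(\psi),\Phi(\psi')]=i\im\langle\psi,\psi'\rangle$ on $\Ffin$, and
 $\Phi(\psi)$ is unbounded for $\psi\neq0$. In the antisymmetric case
 $[\Phi(\psi),\Phi(\psi')]_+=\re\langle\psi,\psi'\rangle$ and
 $\|\Phi(\psi)\|=\|\psi\|/\sqrt2$.
\item[(c)] $Q$ is a strongly continuous unitary representation which fixes
 $\Omega$ and preserves $\Ffin$, and
 $Q(g)\Phi(\psi)Q(g)^{-1}=\Phi(V(g)\psi)$.
\item[(d)] $\Omega$ is cyclic for the polynomials in the $\Phi(\psi)$.
\end{itemize}

\begin{defi}
The free massless field of helicity $\pm\frac n2$ is
$\phi(f):=\Phi(\I f)$, $f\in\Tt$.
\end{defi}

\begin{teo}\label{wightman}
Let $n\geq1$. The one-particle space carries the direct sum of the massless
Wigner representations of helicities $\frac n2$ and $-\frac n2$. Each
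$\phi(f)$ is self-adjoint and leaves $\Ffin$ invariant. It is bounded if $n$
is odd, and unbounded (unless it is zero) if $n$ is even. Furthermore:
\begin{itemize}
\item[{\rm(i)}] {\bf (Wave equation)} $\phi(\Ww\eta)=0$ for all
 $\eta\in\mathcal S(\R^4,\Hh^{(\frac12,\frac{n-1}2)})$.
\item[{\rm(ii)}] {\bf (Covariance and spectrum)}
 $Q(g)\phi(f)Q(g)^{-1}=\phi(T(g)f)$ and $Q(g)\Omega=\Omega$ for $g\in\Poi$.
 The energy-momentum spectrum lies in the closed forward cone, and the
 multiples of $\Omega$ are the only translation invariant vectors.
\item[{\rm(iii)}] {\bf (Causality)} If the supports of $f$ and $k$ are
 space-like separated, or more generally nowhere light-like separated, then
 \[
  \phi(f)\phi(k)=(-1)^n\,\phi(k)\phi(f)
 \]
 on $\Ffin$, and on all of $\Ff$ if $n$ is odd.
\item[{\rm(iv)}] {\bf (Regularity)} The real-linear functional
 $f\mapsto\langle\Psi_1,\phi(f)\Psi_2\rangle$ is continuous on $\Tt$ for
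 $\Psi_1,\Psi_2\in\Ffin$, and for all $\Psi_1,\Psi_2\in\Ff$ if $n$ is odd.
\item[{\rm(v)}] {\bf (Cyclicity)} $\Omega$ is cyclic for the polynomials in
 the $\phi(f)$.
\end{itemize}
\end{teo}
\begin{proof}
The opening statements are Lemma~\ref{wigner}, (a) and (b). Part (i) and the
two equations in (ii) follow from Lemma~\ref{cov} and (c). On the
$m$-particle space, $m\geq1$, the translation by $a$ multiplies a function of
$m$ spinors by $e^{-iP\cdot a}$, where $P$ is the sum of their momenta
$p_\la$. This sum lies in the closed forward cone and is nonzero almost
everywhere, which gives the rest of (ii).

By Lemma~\ref{causal}, $\langle\I f,\I k\rangle$ is real for even $n$ and
imaginary for odd $n$, so (b) gives (iii). Part (iv) follows from the
continuity of $\I$ and the bounds in (a) and (b). Finally, by (a) the vector
$\Phi(\psi_1)\cdots\Phi(\psi_m)\Omega$ depends continuously on the $\psi_j$.
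Since the range of $\I$ is dense, (d) gives (v).
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] As in \cite{Lledo04}, the self-adjoint field is real-linear in $f$.
 The complex-linear spinor field of \cite{SW64} and its adjoint are
 $\frac12(\phi(f)\mp i\phi(if))$ on $\Ffin$. They inherit (i)--(v) by
 linearity.
\item[(ii)] Our field is the one in \cite{Lledo04}, up to normalisation and
 unitary equivalence. Indeed, put
 $P^\dagger:=\frac12(p_0-\sum_jp_j\sigma_j)$, which equals $\la\la^*$ at
 $p=p_\la$, and $\beta(p):=(\overline{P^\dagger})^{\otimes n}$. In terms of
 spinor components, (\ref{split}) gives
 \[
  \langle\I f,\I k\rangle=\int_{\Cp}\Big(
  \langle\hat f(p),\beta(p)\hat k(p)\rangle+
  \langle\hat k(-p),\beta(p)\hat f(-p)\rangle\Big)\dd\mu(p)\,,
 \]
 which is the one-particle scalar product used there.
\end{itemize}
\end{rem}

\paragraph{Conformal covariance:}
The proof of the main theorem is now complete. In
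\cite[Theorems~4.4 and 4.9]{Lledo04} it is supplemented by conformal
covariance, which is quoted there from \cite{Lledo01}. We derive this
property directly from (\ref{main}).

Realise $\SU$ as the group of
$g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)
\in\mathrm{SL}(4,\C)$ with $g^*Jg=J$, where
$J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in $2\times2$
blocks. It contains $(A,a)\in\Poi$ as the element with $B=a(A^*)^{-1}$, $C=0$
and $D=(A^*)^{-1}$. For a $2\times2$ matrix $Z$ put $M(g,Z):=CZ+D$ and, if
this is invertible, $gZ:=(AZ+B)M(g,Z)^{-1}$. The relation $g^*Jg=J$ gives
$M(g,Y)^*(AZ+B)-(AY+B)^*M(g,Z)=Z-Y^*$, that is,
\begin{equation}\label{moebius}
 M(g,Y)^*\,\big(gZ-(gY)^*\big)\,M(g,Z)=Z-Y^*\,.
\end{equation}
Taking $Y=Z$ in these two identities, we see that $M(g,Z)$ is invertible on
the tube $\mathbb T:=\{Z\mid i(Z-Z^*)>0\}$ and that $g$ preserves $\mathbb T$.
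Also $M(gg',Z)=M(g,g'Z)M(g',Z)$.

On $\mathcal O_g:=\{x\in\R^4\mid\det M(g,x)\neq0\}$ the map $x\mapsto gx$ is a
diffeomorphism onto an open subset of $\R^4$. Write $M=M(g,x)$. By
(\ref{moebius}) the derivative is $y\mapsto(M^*)^{-1}yM^{-1}$, so the Jacobian
is $|\det M|^{-4}$. For $f\in C_0^\infty(\mathcal O_g,\Hh)$ define
$T(g)f\in C_0^\infty(g\mathcal O_g,\Hh)$ by
\[
 (T(g)f)(gx,\la):=|\det M|^4\,(\det M)^{-1}f(x,M^{-1}\la)\,.
\]
For $g\in\Poi$ this is the covariant representation of Section~\ref{reps}.

\begin{teo}
$Q$ extends to a strongly continuous unitary representation of $\SU$ on $\Ff$
which fixes $\Omega$ and satisfies $Q(g)\phi(f)Q(g)^{-1}=\phi(T(g)f)$ for all
$f\in C_0^\infty(\mathcal O_g,\Hh)$.
\end{teo}
\begin{proof}
By (c) it suffices to find a strongly continuous unitary representation $V$
of $\SU$ on $h$ with $V(g)\I f=\I\,T(g)f$. By Lemmas~\ref{cont} and \ref{cov}
it will then agree with (\ref{V}) on $\Poi$.

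1.~For $Z\in\mathbb T$ and $u\in\C^2$ put $e_Z(\la):=e^{-i\la^*Z\la}$ and
$K_{Z,u}(\la):=(u^*\la)^ne_Z(\la)$. For compactly supported $f$ and $\eps>0$
we have, as an $h_n$-valued integral,
\begin{equation}\label{smear}
 e^{-\eps|\la|^2}\,\I_+f=\int f(x,\cdot)\,e_{x-i\eps}\dd x\,.
\end{equation}
The powers $(u^*\la)^n$ span $\Hh$, so by Lemma~\ref{cont} the $K_{Z,u}$ are
total in $h_n$.

The formula $\int e^{-\la^*S\la}\dd\la=\pi^2/\det S$ holds for $S>0$, and by
analyticity for $S+S^*>0$. Replace $S$ by $S-t\,vu^*$, whose determinant is
$(1-t\,u^*S^{-1}v)\det S$, and compare the coefficients of $t^n$. This gives
\begin{equation}\label{kernel}
 \langle K_{Y,v},K_{Z,u}\rangle=\pi^2\,n!\,\frac{(u^*S^{-1}v)^n}{\det S}\,,
 \qquad S:=i(Z-Y^*)\,.
\end{equation}
Now set
\[
 V(g)K_{Z,u}:=(\det M)^{-1}K_{gZ,\,(M^*)^{-1}u}\,,\qquad M=M(g,Z)\,.
\]
By (\ref{moebius}) this assignment preserves the scalar products
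(\ref{kernel}), so it extends to an isometry of $h_n$. The cocycle identity
for $M$ gives the group law, and $V(g)K_{Z,u}$ is continuous in $g$. Thus $V$
is a strongly continuous unitary representation on $h_n$.

2.~Let $f\in C_0^\infty(\mathcal O_g,\Hh)$ and apply $V(g)$ to (\ref{smear}).
As $\eps\downarrow0$, the left side tends to $V(g)\I_+f$ in norm. The right
side is the function
\[
 \la\mapsto\int(\det M)^{-1}f(x,M^{-1}\la)\,e_{g(x-i\eps)}(\la)\dd x\,,
 \qquad M=M(g,x-i\eps)\,.
\]
For each $\la$ the integrand converges uniformly on $\supp f$. After the
change of variables $x\mapsto gx$ the limit is $(\I_+T(g)f)(\la)$. Hence
$V(g)\I_+f=\I_+T(g)f$.

3.~Let a bar denote entrywise conjugation. Put $(R\chi)(\la):=\chi(\bar\la)$
and $f^\sharp(x,\la):=\overline{f(\bar x,\bar\la)}$. The unitary involution
$R$ exchanges $h_n$ and $h_{-n}$. The definitions give
$\I_-f=R\,\I_+f^\sharp$ and $(T(g)f)^\sharp=T(\bar g)f^\sharp$. Since $J$ is
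real, $g\mapsto\bar g$ is an automorphism of $\SU$. Therefore
$V(g):=RV(\bar g)R$ is a strongly continuous unitary representation on
$h_{-n}$, and step~2 gives $V(g)\I_-f=\I_-T(g)f$.
\end{proof}

\section{Conclusions}

In the usual constructions one first removes the phase of the spinor $\la$ by
passing to the light cone. That phase then reappears in the form of standard
boosts, Wigner rotations and little group intertwiners. We have kept it as a
variable of integration. The reduction from $n+1$ components to one becomes
the evaluation of a polynomial at $\la$, and the invariant measure becomes
Lebesgue measure. The two-point function factorises into two one-dimensional
integrals, so causality need not be imported from the scalar field.

Lemma~\ref{causal} does not distinguish space-like from time-like separation,
so it also proves Huygens' principle. Nor does its proof use that $f(x,\cdot)$
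is holomorphic. It applies unchanged to polynomials of degree $k$ in $\la$ and
$j$ in $\bar\la$ with $j+k=n$, that is, to test functions of any spinor type
$(\frac j2,\frac k2)$. The other subjects of \cite{Lledo04} (massive wave
equations, the vector potential and abstract nets of C*-algebras) are not
needed for the theorem and have not been treated here.

\end{document}
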